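\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\LL}{\mathscr{L}_\eps}

\title{Sharp location of hot spots in thin curved tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stationary points of Neumann eigenfunctions of a tube of small thickness~$\eps$ are located along the tube with the optimal precision~$\eps^2$, uniformly for all eigenvalues up to any fixed fraction of the first transverse energy. The dimension and the ambient Riemannian manifold are arbitrary, and the cross-section may twist and change its shape. The hot spots conjecture follows for all such tubes about arcs. In round tubes about arcs or closed curves of non-vanishing curvature, none of these eigenfunctions has an interior stationary point.
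\end{abstract}

\maketitle

%---------------------%
\section{Introduction}
%---------------------%

\subsection{Motivation I: the hot spots conjecture}
Let $\Omega$ be a bounded Lipschitz domain in a Riemannian manifold of dimension $d\geq2$. The problem
\[
  -\Delta u=\lambda u \quad\text{in }\Omega,
  \qquad
  \frac{\partial u}{\partial\nu}=0 \quad\text{on }\partial\Omega
\]
has eigenvalues $0=\lambda_1<\lambda_2\leq\lambda_3\leq\dots$, counted with multiplicity, and an orthogonal basis of real eigenfunctions~$u_n$. The extrema of~$u_2$ are the places where an insulated body typically stays hottest and coldest at large times. Rauch proposed in 1974 that they lie on the boundary (see~\cite{BB}).

\begin{conjecture}[Hot spots conjecture]\label{Conj}
$\min_{\partial\Omega}u_2<u_2(x)<\max_{\partial\Omega}u_2$ for every $x\in\Omega$.
\end{conjecture}

For a long time this was known only for special classes, such as symmetric domains \cite{BB,JN}, lip domains~\cite{AB04} and triangles~\cite{JM}. A recent preprint of OpenAI~\cite{OAI} excludes interior stationary points of~$u_2$ in all smooth simply connected planar domains. Extensions to rough boundaries are given in \cite{Ban,Li,PGPR}. Deng, Jiang, Yang and Zou~\cite{DJYZ} treat simply connected Lipschitz domains in the Euclidean and hyperbolic planes and, under further assumptions, in the sphere. Some higher eigenfunctions of convex planar domains are studied in~\cite{DJY}.

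Beyond this setting the conjecture may fail. There are counterexamples among planar domains with holes \cite{BW,Bur}, on surfaces~\cite{Fre}, among convex sets of high dimension~\cite{dDP} and among starlike domains in~$\R^3$~\cite{AB26}. The positive results for $d\geq3$ that we know of need a special structure, such as a product form, a symmetry or a restriction on the directions of the normal; see~\cite{KR} and the references there.

The work closest to ours is that of Krej\v{c}i\v{r}\'{i}k and Tu\v{s}ek~\cite{KT}, on strips of constant width~$2\eps$ about an arc on a surface. Given $N$ and $\delta>0$, they show that for $\eps<\eps_0(N,\delta)$ the extrema of $u_2,\dots,u_N$ lie either on the two ends of the strip or within longitudinal distance~$\delta$ of the inner extrema of the eigenfunctions of the arc. In particular, Conjecture~\ref{Conj} holds for thin strips.

We improve their theorem in four respects. Strips are replaced by tubes of any dimension with an arbitrary, variable cross-section. The fixed number~$N$ is replaced by a range of order~$\eps^{-1}$, with the optimal constant. The fixed precision~$\delta$ is replaced by the optimal one, of order~$\eps^2$. Finally, for round tubes we also find the transverse position of the extrema. None of the recent results quoted above is used in the proofs.

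\subsection{Tubes in manifolds: location of hot spots}
Let $\cA$ be a smooth Riemannian manifold of dimension $d\geq2$, and let $\Gamma:[0,L]\to\cA$ be a smooth embedded unit-speed curve with tangent~$T$. Choose an orthonormal normal frame $N_1,\dots,N_{d-1}$ which is parallel in the normal bundle. The curvature $\kappa=(\kappa_1,\dots,\kappa_{d-1})$ is defined by $\nabla_TT=\sum\kappa_iN_i$.

Let $\omega\subset\R^{d-1}$ be a bounded connected open set with smooth boundary. Let $\Phi:[0,L]\times\overline\omega\to\R^{d-1}$ be a smooth map such that each $\Phi(s,\cdot)$ is an embedding. The \emph{tube} with cross-sections $\omega_s:=\Phi(s,\omega)$ and thickness~$\eps$ is
\[
  \Omega_\eps:=\LL\big((0,L)\times\omega\big),
  \qquad
  \LL(s,y):=\exp_{\Gamma(s)}\Big(\eps\sum_i\Phi_i(s,y)N_i(s)\Big).
\]
For small~$\eps$ the map~$\LL$ is an embedding of $[0,L]\times\overline\omega$. We call the tube \emph{round} if $\omega$ is the unit ball~$B$ and $\Phi(s,y)=y$. The strips of~\cite{KT} are the round tubes with $d=2$.

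Denote the Neumann eigenpairs of~$\Omega_\eps$ by $(\lambda_n^\eps,u_n^\eps)$. We shall see that the eigenfunctions under consideration belong to $C^1(\overline\Omega_\eps)$. A \emph{stationary point} is a zero of the gradient in the closure~$\overline\Omega_\eps$, and local extrema are also taken relative to~$\overline\Omega_\eps$.

Let $a(s)$ be the volume of~$\omega_s$ and $b(s)$ its barycentre. Let $\mu>0$ be the minimum over~$s$ of the first positive Neumann eigenvalue of~$\omega_s$. We compare the tube with the Sturm--Liouville problem
\begin{equation}\label{SL}
  -\frac{\dd}{\dd s}\Big(\frac{a}{\ell}\,\dot u\Big)=\lambda\,a\,\ell\,u,
  \qquad \dot u(0)=\dot u(L)=0,
  \qquad \ell:=1-\eps\,\kappa\cdot b,
\end{equation}
where the dot over a letter stands for $\dd/\dd s$. Let $(\lambda_n^0,u_n^0)$ be its eigenpairs, with $u_n^0(0)=1$. For $n\geq2$ the function~$u_n^0$ has exactly~$n$ stationary points
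$0=s_0^{(n)}<\dots<s_{n-1}^{(n)}=L$.
If $b=0$, these objects do not depend on~$\eps$. If moreover $a$ is constant, as for round tubes, then $s_m^{(n)}=mL/(n-1)$. Given $C>0$, put
\begin{align*}
  S_m^{(n)}&:=\LL\big(\{s_m^{(n)}\}\times\overline\omega\big)
  &&\text{for } m\in\{0,n-1\},\\
  S_m^{(n)}&:=\LL\big([s_m^{(n)}-C\eps^2,s_m^{(n)}+C\eps^2]\times\overline\omega\big)
  &&\text{for } 0<m<n-1.
\end{align*}

\begin{theorem}\label{Thm.main}
For every $\vartheta\in(0,1)$ there are $C,\eps_0>0$, depending only on $\vartheta$, $\cA$, $\Gamma$ and~$\Phi$, such that the following holds for all $\eps<\eps_0$ and all $n\geq2$ with
\begin{equation}\label{range}
  \lambda_n^\eps\leq\vartheta\,\mu\,\eps^{-2}.
\end{equation}
\begin{enumerate}[\rm(i)]
\item The eigenvalue $\lambda_n^\eps$ is simple, $|\lambda_n^\eps-\lambda_n^0|\leq Cn^2\eps^2$, and $u_n^\eps$ can be normalised so that
\[
  \sup_{s,y}\big|u_n^\eps(\LL(s,y))-u_n^0(s)\big|\leq Cn\eps^2.
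\]
\item All stationary points of $u_n^\eps$ lie in $S_0^{(n)}\cup\dots\cup S_{n-1}^{(n)}$.
\item Every local maximum of $u_n^\eps$ lies in some $S_m^{(n)}$ with $m$ even, and every local minimum in some $S_m^{(n)}$ with $m$ odd. Each $S_m^{(n)}$ contains a local extremum.
\end{enumerate}
\end{theorem}

The number of indices satisfying~\eqref{range} is of order~$\eps^{-1}$; for a strip it is asymptotic to $\sqrt\vartheta L/(2\eps)$. The theorem is false for $\vartheta=1$, and the length $C\eps^2$ cannot be replaced by $o(\eps^2)$, already for strips (Remarks~\ref{Rem.range} and~\ref{Rem.rate}). The two ends of the tube are parts of its boundary, so the case $n=2$ gives Conjecture~\ref{Conj}.

\begin{corollary}\label{Cor.hot}
For all sufficiently small~$\eps$, the eigenfunction $u_2^\eps$ has no stationary point in~$\Omega_\eps$. It attains its maximum only on one end of the tube and its minimum only on the other.
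\end{corollary}

No convexity, symmetry or simple connectivity is assumed here. Our second result says that in a round tube the extrema lie on the boundary, on the outer side of the bend.

\begin{theorem}\label{Thm.round}
Let the tube be round and $\vartheta\in(0,1)$. There are $C_0,C_1,\eps_0>0$, depending only on $\vartheta$, $\cA$ and~$\Gamma$, with the following property. Let $\eps<\eps_0$, let $n\geq2$ satisfy~\eqref{range}, and suppose that $\kappa_*:=\kappa(s_m^{(n)})$ satisfies $|\kappa_*|\geq C_0\eps$. Put $e:=\kappa_*/|\kappa_*|$ and $\tau:=C_1\eps/|\kappa_*|$.
\begin{enumerate}[\rm(i)]
\item Assume that $0<m<n-1$, or $d=2$, or $\cA$ has constant curvature. Then $S_m^{(n)}$ contains exactly two stationary points $\LL(s^\pm,y^\pm)$ of~$u_n^\eps$, and
\[
  |y^\pm|=1,\qquad |y^\pm\mp e|\leq\tau.
\]
The outer point $\LL(s^-,y^-)$ is a strict local extremum. The inner point $\LL(s^+,y^+)$ is not a local extremum.
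\item In the remaining case $S_m^{(n)}$ is an end of the tube. Every stationary point $\LL(s,y)$ in it satisfies $\min_\pm|y\mp e|\leq\tau$, and those maximising $|u_n^\eps|$ over $S_m^{(n)}$ satisfy $|y+e|\leq\tau$.
\end{enumerate}
\end{theorem}

Thus, if $\kappa$ vanishes nowhere and $\eps$ is small, \emph{every} $u_n^\eps$ with $n\geq2$ in the range~\eqref{range} has the property conjectured by Rauch for~$u_2$. In a strip it then has exactly $2n$ stationary points, and the hot and cold spots of~$u_2^\eps$ are the two outer corners. The proof is local, so it also applies to annular domains and to solid tori, possibly knotted.

\begin{theorem}\label{Thm.closed}
Let $\Gamma\subset\cA$ be a smooth embedded closed curve whose curvature vanishes nowhere. Let $\vartheta\in(0,1)$ and let $\mu$ be the first positive Neumann eigenvalue of~$B$. If $\eps$ is small enough, then no Neumann eigenfunction of $\{x:\operatorname{dist}(x,\Gamma)<\eps\}$ with eigenvalue in $(0,\vartheta\mu\eps^{-2}]$ has an interior stationary point. In particular, Conjecture~\ref{Conj} holds for this domain.
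\end{theorem}

The curvature assumptions cannot be omitted from the last two theorems (Remark~\ref{Rem.sphere}).

\subsection{Motivation II: effective models}
It is classical that thin Neumann domains are governed by lower-dimensional operators weighted by the volume of the cross-section \cite{HR,Sch,Post}. Such approximations are usually stated for a fixed part of the spectrum, or for resolvents. Since the eigenvalues of the limiting resolvent have gaps of order~$n^{-3}$, a resolvent error of order~$\eps$, as in~\cite{KT}, separates them only for $n\lesssim\eps^{-1/3}$. Theorem~\ref{Thm.main} shows that the one-dimensional model describes individual eigenfunctions pointwise even when their wavelength is comparable to the thickness of the tube.

\subsection{Ideas of the proof}
We proceed in five steps:
\begin{enumerate}[I.]
\item Fermi coordinates; \hfill (Section~\ref{Sec.Fermi})
\item Reduction to the curve; \hfill (Section~\ref{Sec.red})
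\item Convergence of eigenfunctions; \hfill (Section~\ref{Sec.efs})
\item Stationary points near an edge; \hfill (Section~\ref{Sec.edge})
\item Convergence of extremal points. \hfill (Section~\ref{Sec.ext})
\end{enumerate}

\subsubsection*{Ad \emph{Step~I}}
As in \cite{FK,KT}, we straighten the tube. We then magnify it by~$\eps^{-1}$ in all directions. This gives a long cylinder on which the equation is uniformly elliptic and the eigenvalues~\eqref{range} stay bounded.

\subsubsection*{Ad \emph{Steps~II and~III}}
The mean of an eigenfunction over a cross-section and its flux through that cross-section almost solve a first-order system equivalent to~\eqref{SL}. Comparisons of this kind were used to locate the first nodal set of thin convex domains in \cite{Jer,CJK,Zhe}. We control the remainder by an energy estimate with exponential weights, in the manner of Agmon~\cite{Agm}. The error is then proportional to the \emph{local} size of the flux, and hence is smallest exactly where stationary points can occur. The Pr\"ufer angle makes the comparison uniform in~$n$.

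\subsubsection*{Ad \emph{Step~IV}}
In~\cite{KT}, stationary points close to an end are excluded by integrating a second derivative, which requires $C^2$-convergence up to the corners. We use that argument away from the edges of the tube. At the edges it is not available: the dihedral angle may exceed~$\pi/2$, and then the second derivatives are in general unbounded. We replace it by a wedge expansion (cf.~\cite{Gri}) which is uniform as the angle passes through~$\pi/2$, and in which the singular term turns out to have a favourable sign.

\subsubsection*{Ad \emph{Step~V}}
Theorem~\ref{Thm.main} follows from the preceding steps. For round tubes we compute the first transverse correction. It is a cubic polynomial whose shape does not depend on the frequency, and this yields Theorems~\ref{Thm.round} and~\ref{Thm.closed}.

%----------------------------%
\section{Fermi coordinates}\label{Sec.Fermi}
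%----------------------------%

From now on $\vartheta$ is fixed and $\eps$ is small. The positive constants $c,C$ and those implied by~$\cO$ may depend on $\vartheta,\cA,\Gamma,\Phi$ and on fixed auxiliary parameters. They never depend on~$\eps$, on the eigenvalue, or on the position along the tube.

\subsection{The metric}
In the coordinates $(s,\xi)\mapsto\exp_{\Gamma(s)}(\sum\xi_iN_i)$ the metric of~$\cA$ is
\[
  (1-2\kappa\cdot\xi)\,\dd s^2+|\dd\xi|^2+\cO(|\xi|^2).
\]
Indeed, $\partial_s$ and $\partial_{\xi_i}$ are the values at time one of the Jacobi fields with initial data $(T,-(\kappa\cdot\xi)T)$ and $(0,N_i)$. Substitute $s=\eps\sigma$, $\xi=\eps\Phi(s,y)$ and divide by~$\eps^2$. The tube becomes the cylinder $Z:=(0,L/\eps)\times\omega$ with the metric
\[
  g=(1-2\eps\,\kappa\cdot\Phi)\,\dd\sigma^2
  +|D_y\Phi\,\dd y+\eps\,\partial_s\Phi\,\dd\sigma|^2+\cO(\eps^2).
\]
All expansions in this subsection may be differentiated in $(s,y)$, so each $\sigma$-derivative gains a factor~$\eps$. In particular $g=\dd\sigma^2+h_s+\cO(\eps)$, where $h_s:=|D_y\Phi\,\dd y|^2$ and $(\omega,h_s)$ is isometric to~$\omega_s$. Let the index~$0$ refer to~$\sigma$ and put $\rho:=\sqrt{\det g}$. Then
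\begin{equation}\label{coef}
\begin{gathered}
  \rho=(1-\eps\,\kappa\cdot\Phi)\,|\det D_y\Phi|+\cO(\eps^2),
  \qquad \partial_\sigma\rho=\cO(\eps),\\
  g^{00}=1+2\eps\,\kappa\cdot\Phi+\cO(\eps^2),
  \qquad g^{0j}=\cO(\eps)\quad(j\geq1).
\end{gathered}
\end{equation}
Integration over~$\omega$ gives
\begin{equation}\label{AA}
  A:=\int_\omega\rho\,\dd y=a\ell+\cO(\eps^2),
  \qquad
  \tilde A:=\int_\omega\rho\,g^{00}\,\dd y=\frac a\ell+\cO(\eps^2).
\end{equation}

An eigenfunction with eigenvalue $k^2\in(0,\vartheta\mu\eps^{-2}]$, $k>0$, becomes a function~$\psi$ on~$Z$ such that
\begin{equation}\label{weak}
  q(\psi,\varphi):=\int_Z\rho\,\big(g^{ij}\partial_i\psi\,\partial_j\varphi-\zeta^2\psi\varphi\big)=0
  \qquad\text{for all }\varphi\in W^{1,2}(Z).
\end{equation}
Here $\zeta:=\eps k$, so that $0<\zeta^2\leq\vartheta\mu$. Repeated indices are summed from~$0$ to $d-1$.

\subsection{Regularity up to the edges}
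In the interior and near smooth parts of the boundary we use the classical theory of the Neumann problem \cite[Ch.~6]{GT}, \cite[Ch.~3]{Tro}. It includes the $W^{1,p}$ and $C^{1,\gamma}$ estimates~\eqref{flat} below, and their local versions. It also includes the \emph{Schauder estimate}, which bounds the $C^{2,\gamma}$ norm of a solution on a smaller set by its supremum, the $C^{0,\gamma}$ norm of the right-hand side and the $C^{1,\gamma}$ norm of the Neumann datum.

The edges $\{0,L/\eps\}\times\partial\omega$ need a separate argument. Put $Q_r:=(0,r)^2\times(-r,r)^{d-2}$, with variables $(x,z)=(x_1,x_2,z)$. The variable~$z$ is absent if $d=2$.

\begin{lemma}\label{Lem.reg}
For $\gamma\in(0,1)$ there is $\eta=\eta(d,\gamma)>0$ with the following property. Let $M$ be a symmetric matrix function with $\|M-I\|_{C^1(\overline Q_2)}\leq\eta$, let $\beta$ be a bounded function, and let $0<r<r'\leq2$. Suppose that $w\in W^{1,2}(Q_{r'})$ satisfies
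\[
  \int M\nabla w\cdot\nabla\varphi=\int\big(G\cdot\nabla\varphi+(F+\beta w)\varphi\big)
\]
for all $\varphi\in W^{1,2}(Q_{r'})$ vanishing near the faces other than $\{x_1=0\}$ and $\{x_2=0\}$. Then
\[
  \|w\|_{C^{1,\gamma}(\overline Q_r)}\leq
  C\big(\|w\|_{W^{1,2}}+\|G\|_{C^{0,\gamma}}+\|F\|_{L^\infty}\big),
\]
where the norms on the right are over~$Q_{r'}$ and $C$ depends only on $d,\gamma,r,r',\sup|\beta|$.
\end{lemma}

\begin{proof}
Consider first the problem
\begin{equation}\label{box}
  \int_{Q_2}(M\nabla w\cdot\nabla\varphi+w\varphi)=\int_{Q_2}(G\cdot\nabla\varphi+F\varphi)
  \qquad\text{for all }\varphi\in W^{1,2}(Q_2)
\end{equation}
with $M=I$. By linearity we may assume that $G$ has only one non-zero component. Even reflections in all the other variables turn~\eqref{box} into the same problem on the product of an interval and a flat torus, whose boundary is smooth. Hence
\begin{equation}\label{flat}
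  \|w\|_{W^{1,p}}\leq C\big(\|G\|_{L^p}+\|F\|_{L^{p_0}}\big),
  \qquad
  \|w\|_{C^{1,\gamma}}\leq C\big(\|G\|_{C^{0,\gamma}}+\|F\|_{L^{d/(1-\gamma)}}\big),
\end{equation}
whenever $2\leq p_0\leq p<\infty$ and $1/p_0-1/p<1/d$. By a Neumann series and uniqueness in $W^{1,2}$, any finite number of these estimates remain true for~$M$ close to~$I$ in~$C^1$.

If $w$ is as in the lemma and $\chi$ is a cut-off function, then $\chi w$ solves~\eqref{box} with the data
\[
  \chi G+wM\nabla\chi
  \qquad\text{and}\qquad
  \chi\big(F+(\beta+1)w\big)+(G-M\nabla w)\cdot\nabla\chi.
\]
Finitely many applications of the first estimate in~\eqref{flat} and of the Sobolev embedding, on shrinking boxes, bound~$w$ in $W^{1,d/(1-\gamma)}\subset C^{0,\gamma}$. The second estimate then applies.
\end{proof}

Near a point of $\{0\}\times\partial\omega$, take as coordinates $\sigma$, the $h_0$-distance to~$\partial\omega$, and normal coordinates on~$\partial\omega$, each divided by a small number~$r_0$. We call this an \emph{edge chart of size}~$r_0$. In such a chart
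\begin{equation}\label{chart}
  \|r_0^{-2}g-I\|_{C^4(\overline Q_2)}\leq C(r_0+\eps).
\end{equation}
The other end is treated in the same way. For $\sigma_0\in[0,L/\eps]$ write $Z_r:=Z\cap\{|\sigma-\sigma_0|<r\}$. Covering~$\overline Z_r$ by edge charts and ordinary charts of a fixed size, we obtain the following.

\begin{corollary}\label{Cor.reg}
Fix $\gamma\in(0,1)$ and $r\in(0,1]$. If $q(w,\varphi)=\int(G\cdot\nabla\varphi+F\varphi)$ for all $\varphi\in W^{1,2}(Z)$ vanishing outside~$Z_{2r}$, then
\[
  \|w\|_{C^{1,\gamma}(\overline Z_r)}\leq
  C\big(\|w\|_{W^{1,2}(Z_{2r})}+\|G\|_{C^{0,\gamma}(\overline Z_{2r})}+\|F\|_{L^\infty(Z_{2r})}\big).
\]
In particular, $\psi\in C^{1,\gamma}(\overline Z)$.
\end{corollary}

%--------------------------------%
\section{Reduction to the curve}\label{Sec.red}
%--------------------------------%

Fix a non-zero solution~$\psi$ of~\eqref{weak}. Its mean and its flux are the functions of~$\sigma$ given by
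\[
  U:=\frac1A\int_\omega\rho\,\psi\,\dd y,
  \qquad
  J:=\int_\omega\rho\,g^{0j}\partial_j\psi\,\dd y.
\]
Put $W:=\psi-U$, $V:=J/(\zeta a)$ and $Y:=(U,V)$. A prime denotes $\dd/\dd\sigma$. Testing~\eqref{weak} with functions of~$\sigma$ gives
\begin{equation}\label{flux}
  J'=-\zeta^2AU,\qquad J(0)=J(L/\eps)=0.
\end{equation}

\subsection{The transverse part}
Call $w\in W^{1,2}(Z)$ \emph{transverse} if $\int_\omega\rho w\,\dd y=0$ for almost every~$\sigma$. The function~$W$ is transverse. For $\sigma_0\in[0,L/\eps]$ and $\delta>0$ set
\[
  \chi(\sigma):=e^{-\delta|\sigma-\sigma_0|},
  \qquad
  \|w\|_\chi^2:=\int_Z\chi^2\big(w^2+|\nabla w|^2\big).
\]
We write $\|\cdot\|$ for the norm of $L^2(0,L/\eps)$.

\begin{lemma}\label{Lem.coer}
There are $\delta,c>0$ such that $q(w,\chi^2w)\geq c\|w\|_\chi^2$ for all~$\sigma_0$ and all transverse~$w$.
\end{lemma}

\begin{proof}
On each cross-section $\int_\omega\rho w^2=\min_{t\in\R}\int_\omega\rho(w-t)^2$. Since $g=\dd\sigma^2+h_s+\cO(\eps)$, the definition of~$\mu$ gives $\mu\int_\omega\rho w^2\leq(1+C\eps)\int_\omega\rho|\dd w|_g^2$. Therefore
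\[
  q(w,\chi^2w)\geq(1-\vartheta-C\eps)\int_Z\rho\chi^2|\dd w|_g^2-C\delta\|w\|_\chi^2.
\]
By the same Poincar\'e inequality the integral is at least $c\|w\|_\chi^2$. Now take $\delta$ small.
\end{proof}

We keep this~$\delta$. For transverse~$\varphi$ we have $\int_\omega\partial_\sigma(\rho\varphi)\,\dd y=0$, so that
\begin{equation}\label{F}
  \cF[\varphi]:=\int_\omega\rho\,g^{0j}\partial_j\varphi\,\dd y
  =\int_\omega\Big(\rho(g^{00}-1)\partial_\sigma\varphi-(\partial_\sigma\rho)\varphi
  +\sum_{j\geq1}\rho\,g^{0j}\partial_j\varphi\Big)\dd y.
\end{equation}
By~\eqref{coef},
\begin{equation}\label{Fbound}
  |\cF[\varphi]|\leq C\eps\int_\omega(|\varphi|+|\nabla\varphi|)\,\dd y.
\end{equation}
Moreover, \eqref{weak} and the definition of~$J$ give, for transverse~$\varphi$,
\begin{equation}\label{split}
  q(W,\varphi)=-\int U'\,\cF[\varphi]\,\dd\sigma,
  \qquad
  J=\tilde AU'+\cF[W].
\end{equation}
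The first identity with $\varphi=\chi^2W$ and Lemma~\ref{Lem.coer} yield $\|W\|_\chi\leq C\eps\|\chi U'\|$. The second then yields $\|\chi U'\|\leq C\|\chi J\|+C\eps^2\|\chi U'\|$. Absorbing the last term and using~\eqref{AA}, we get
\begin{equation}\label{WJ}
  \|W\|_\chi\leq C\eps\|\chi J\|,
  \qquad
  \|\chi(U'-\zeta\ell V)\|\leq C\eps^2\|\chi J\|.
\end{equation}
In particular $Y$ does not vanish identically, and we normalise~$\psi$ by $\max|Y|=1$. Then $|J'|\leq C\zeta^2$ by~\eqref{flux}, whence
\begin{equation}\label{E}
  |J(\sigma)|\leq CE\,(1+|\sigma-\sigma_0|),\qquad \|\chi J\|\leq CE,
  \qquad\text{where}\quad
  E:=\zeta|V(\sigma_0)|+\zeta^2\leq C\zeta.
\end{equation}

\subsection{The longitudinal part}
By \eqref{AA}, \eqref{flux}, \eqref{WJ} and~\eqref{E},
\begin{equation}\label{system}
\begin{aligned}
  U'&=\zeta\ell V+e_1, &\qquad \|\chi e_1\|&\leq C\eps^2E,\\
  V'&=-\zeta\ell U-\eps\frac{\dot a}{a}V+e_2, &\qquad |e_2|&\leq C\eps^2\zeta.
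\end{aligned}
\end{equation}
As $\sigma_0$ is arbitrary, summation over unit intervals gives $\int_0^{L/\eps}(|e_1|+|e_2|)\leq C\eps\zeta$. The symmetric part of the matrix of~\eqref{system} is $\cO(\eps)$. Hence the propagator $P(\sigma,\sigma')$ of the homogeneous system is uniformly bounded for $|\sigma-\sigma'|\leq L/\eps$, and
\begin{equation}\label{Duhamel}
  Y(\sigma)=P(\sigma,\sigma')Y(\sigma')+\cO(\eps\zeta).
\end{equation}
Choosing $\sigma$ with $|Y(\sigma)|=1$, we find that
\begin{equation}\label{ampl}
  c\leq|Y|\leq1\qquad\text{everywhere.}
\end{equation}

\subsection{A pointwise estimate}
Given~$\sigma_0$, put
\[
  \psi_0(\sigma):=U(\sigma_0)\cos\zeta(\sigma-\sigma_0)+V(\sigma_0)\sin\zeta(\sigma-\sigma_0).
\]

\begin{proposition}\label{Prop.local}
For every $\sigma_0\in[0,L/\eps]$ we have $\|\psi-\psi_0\|_{C^1(\overline Z_1)}\leq C\eps E$. Consequently $|\psi-U|\leq C\eps\zeta$ on~$\overline Z$, and
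\begin{equation}\label{crit}
  \partial_\sigma\psi(\sigma_0,y)=0\ \text{ for some }y\in\overline\omega
  \qquad\Longrightarrow\qquad
  |V(\sigma_0)|\leq C\eps\zeta.
\end{equation}
\end{proposition}

\begin{proof}
The functions $D_0:=U-\psi_0$ and $D_1:=\zeta V-\psi_0'$ vanish at~$\sigma_0$ and satisfy
\begin{equation}\label{DD}
\begin{aligned}
  D_0'-D_1&=\zeta(\ell-1)V+e_1,\\
  D_1'+\zeta^2D_0&=-\zeta^2(\ell-1)U-\eps\zeta\frac{\dot a}{a}V+\zeta e_2.
\end{aligned}
\end{equation}
On $\{|\sigma-\sigma_0|\leq2\}$ the right-hand sides are $\cO(\eps E)$ in~$L^2$, by~\eqref{E} and~\eqref{system}. By Gronwall's inequality, $D_0$ and~$D_1$ are $\cO(\eps E)$ there, both uniformly and in~$W^{1,2}$. Together with~\eqref{WJ}, this gives $\|\psi-\psi_0\|_{W^{1,2}(Z_2)}\leq C\eps E$.

Let $\rho_0(y):=|\det D_y\Phi(\eps\sigma_0,y)|$. If $\varphi$ vanishes outside~$Z_2$, then
\[
  q(\psi_0,\varphi)
  =\int_Z\Big((\rho g^{0j}-\rho_0\delta^{0j})\psi_0'\,\partial_j\varphi-\zeta^2(\rho-\rho_0)\psi_0\varphi\Big)
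  +\int_Z\rho_0\,\partial_\sigma(\psi_0'\varphi).
\]
The last integral is zero unless $Z_2$ reaches an end $\sigma_*\in\{0,L/\eps\}$. In that case it equals $\psi_0'(\sigma_*)\int_Z\rho_0\,\partial_\sigma\varphi$, and $|\psi_0'(\sigma_*)|=|D_1(\sigma_*)|\leq C\eps E$ because $V(\sigma_*)=0$. Since $|\psi_0'|+|\psi_0''|\leq CE$ on~$Z_2$, Corollary~\ref{Cor.reg} applies to $\psi-\psi_0$ with data of size $\cO(\eps E)$. This proves the first claim.

At $\sigma=\sigma_0$ it gives $|\psi-U|\leq C\eps\zeta$ and $|\partial_\sigma\psi-\zeta V|\leq C\eps(\zeta|V|+\zeta^2)$. The latter implies~\eqref{crit}.
\end{proof}

%---------------------------------------%
\section{Convergence of eigenfunctions}\label{Sec.efs}
%---------------------------------------%

\subsection{The Pr\"ufer angle}
For $k\geq0$ let $Y_k=(U_k,V_k)$ be the solution on $[0,L]$ of
\[
  \dot U_k=k\ell V_k,\qquad
  \dot V_k=-k\ell U_k-\frac{\dot a}{a}V_k,\qquad Y_k(0)=(1,0).
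\]
This is the homogeneous form of~\eqref{system} in the variable~$s$, and its propagator is bounded uniformly in~$k$. Write $Y_k=R_k(\cos\Theta_k,-\sin\Theta_k)$ with $\Theta_k(0)=0$. Then $c\leq R_k\leq C$, and $|\partial_kY_k|\leq C$ by variation of constants. Furthermore,
\begin{equation}\label{Pruefer}
  \dot\Theta_k=k\ell-\frac{\dot a}{a}\sin\Theta_k\cos\Theta_k.
\end{equation}
The derivative $X:=\partial_k\Theta_k$ solves $\dot X=\ell-(\dot a/a)\cos(2\Theta_k)X$ with $X(0)=0$. Thus
\begin{equation}\label{mono}
  c\leq\partial_k\Theta_k(L)\leq C,\qquad \Theta_0\equiv0.
\end{equation}
It follows that $k_j:=(\lambda_j^0)^{1/2}$ is the unique solution of $\Theta_{k}(L)=(j-1)\pi$, that $u_j^0=U_{k_j}$, and that
\begin{equation}\label{gaps}
  k_1=0,\qquad c\leq k_{j+1}-k_j\leq C.
\end{equation}
For $j\geq2$ the angle $\Theta_{k_j}$ crosses multiples of~$\pi$ only upwards, so $s_m^{(j)}$ is the unique point where it equals~$m\pi$. Integrating $\frac{\dd}{\dd s}(aU_kV_k)=ka\ell(V_k^2-U_k^2)$, we also obtain
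\begin{equation}\label{mass}
  \int_0^La\ell\,(u_j^0)^2\,\dd s=\frac12\int_0^La\ell R_{k_j}^2\,\dd s\geq c
  \qquad(j\geq2).
\end{equation}

\subsection{Proof of Theorem~\ref{Thm.main}(i)}
Let $\psi$ be as in Section~\ref{Sec.red}, and recall that $\eps\zeta=\eps^2k\leq C\eps$. Since $V(0)=0$, \eqref{Duhamel} and~\eqref{ampl} give $|U(0)|\geq c$ and $Y(s/\eps)=U(0)Y_k(s)+\cO(\eps^2k)$. Since $V(L/\eps)=0$, it follows that $|\sin\Theta_k(L)|\leq C\eps^2k$. By~\eqref{mono} and~\eqref{gaps} there is a unique~$j$ with
\begin{equation}\label{kj}
  |k-k_j|\leq C\eps^2k,
\end{equation}
and $j\geq2$ because $k>0$. Using $|\partial_kY_k|\leq C$ and Proposition~\ref{Prop.local}, we conclude that
\begin{equation}\label{approx}
  Y(s/\eps)=U(0)Y_{k_j}(s)+\cO(\eps^2k),
  \qquad
  \psi(s/\eps,y)=U(0)u_j^0(s)+\cO(\eps^2k).
\end{equation}

Let $j(n)$ be the index obtained in this way from~$u_n^\eps$, for $n\geq2$ satisfying~\eqref{range}. By~\eqref{gaps} and~\eqref{kj}, it is a non-decreasing function of~$\lambda_n^\eps$. By~\eqref{mass} and~\eqref{approx}, two eigenfunctions with the same index cannot be orthogonal. Hence these eigenvalues are simple, $j(n)$ is strictly increasing, and $j(n)\geq n$.

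For a function~$u$ of~$s$ alone, the Rayleigh quotient in~$\Omega_\eps$ is $\int\tilde A\dot u^2/\int Au^2$. By~\eqref{AA} and the min-max principle, $\lambda_n^\eps\leq(1+C\eps^2)\lambda_n^0$. With~\eqref{kj} this gives $k_{j(n)}-k_n\leq C\eps^2k\leq C\eps$, so $j(n)=n$ by~\eqref{gaps}. Since $k\leq Cn$, claim~(i) follows from~\eqref{kj} and~\eqref{approx}, with $u_n^\eps$ corresponding to $\psi/U(0)$. \qed

%-----------------------------------------%
\section{Stationary points near an edge}\label{Sec.edge}
%-----------------------------------------%

The stationary points of the function $x_1^2/2$ form the face $\{x_1=0\}$. We show that a small perturbation cannot move a stationary point off this face, however close to the edge.

\begin{proposition}\label{Prop.edge}
There is $\eta=\eta(d)>0$ with the following property. Let $g$ be a smooth metric on~$\overline Q_2$ and let $\beta\in[0,\eta]$. Let $v\in C^1(\overline Q_2)$ be a weak solution of $\Delta_gv=1-\beta v$ with the Neumann condition on $\{x_1=0\}\cup\{x_2=0\}$. If
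\[
  \|g-I\|_{C^4(\overline Q_2)}\leq\eta,
  \qquad
  \|v-x_1^2/2\|_{C^1(\overline Q_2)}\leq\eta,
\]
then $v$ has no stationary point in $\overline Q_{1/8}\cap\{x_1>0\}$.
\end{proposition}

\begin{proof}
Suppose that $X_*=(x_*,z_*)$ is such a point. In this proof $C$ depends only on~$d$, and $o(1)$ denotes quantities which tend to zero with~$\eta$, uniformly in all other data, including~$X_*$.

\smallskip\noindent\emph{1. A priori bounds.}
Lemma~\ref{Lem.reg} bounds~$v$ in $C^{1,3/4}$ on smaller boxes. The difference quotients of~$v$ in~$z$ solve an equation of the same form, with $G$ bounded in $C^{0,3/4}$ and $F$ bounded. They are locally bounded in $W^{1,2}$ by Caccioppoli's inequality. So the lemma bounds $\nabla_zv$ in $C^{1,3/4}$ too. As $|\nabla_zv|\leq C\eta$, interpolation gives
\begin{equation}\label{tang}
  \|v\|_{C^{1,1/2}(\overline Q_{7/4})}\leq C,
  \qquad
  \|\nabla_zv\|_{C^{1,1/2}(\overline Q_{7/4})}=o(1).
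\end{equation}
We also have
\begin{equation}\label{second}
  |D^2v(x,z)|\leq C|x|^{-1/2}\qquad\text{in }Q_{3/2}.
\end{equation}
To see this, subtract from~$v$ its first-order Taylor polynomial at $(0,z)$, and consider the ball of radius $|x|/10$ about $(x,z)$. This ball meets at most one face. There the difference is $\cO(|x|^{3/2})$, and its $g$-Laplacian is bounded in~$C^1$. Its Neumann datum is bounded in~$C^2$ and vanishes at $(0,z)$, so it is $\cO(|x|)$. The rescaled Schauder estimate gives~\eqref{second}.

\smallskip\noindent\emph{2. Choice of coordinates.}
The vector $X_*-(0,z')$ is $g(0,z')$-orthogonal to the edge $\{x=0\}$ if and only if $z'=z_*+(g_{zz}^{-1}g_{zx})(0,z')\,x_*$. By the contraction principle this equation has a solution $z'=z_*+\cO(\eta)$. Move $(0,z')$ to the origin. Then apply a linear map $I+\cO(\eta)$ which preserves the edge and the hyperplane $\{x_2=0\}$, and after which $g(0)=I$.

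In polar coordinates $x=(\varrho\cos\phi,\varrho\sin\phi)$ the domain is now a portion of the wedge $\{0<\phi<\theta\}\times\R^{d-2}$, where
\[
  \alpha:=\pi/\theta=2+o(1).
\]
The point $X_*$ has $z=0$, $\phi\in[0,\theta)$ and $\varrho=:r\in(0,1/4]$. The new $z$-derivatives are combinations of the old ones. So \eqref{tang}, \eqref{second} and the hypotheses persist on the images of the boxes, with $C\eta$ in place of~$\eta$.

\smallskip\noindent\emph{3. Expansion in the plane $z=0$.}
In the equation for~$v$, move to the right all first-order terms and all second-order terms containing a $z$-derivative. By~\eqref{tang}, the resulting right-hand side~$H$ satisfies $\|H-1\|_{C^{0,1/2}}=o(1)$. On the plane $z=0$ we have $|g-I|\leq C\eta\varrho$. Hence, by~\eqref{second}, the function
\[
  w(x):=v(x,0)-v(0)-\tfrac14H(0)\varrho^2,\qquad 0\leq\varrho\leq1,\quad 0\leq\phi\leq\theta,
\]
satisfies $|\Delta w|\leq o(1)\varrho^{1/2}$. Since $\nabla v(X_*)=0$, \eqref{tang} gives $|\nabla v(x,0)|\leq C(\varrho+r)^{1/2}$. The Neumann condition therefore implies
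\[
  |\partial_\phi w|\leq C\eta\,\varrho^2(\varrho+r)^{1/2}\qquad\text{for }\phi\in\{0,\theta\}.
\]
Expand $w=\sum_{j\geq0}w_j(\varrho)\cos(j\alpha\phi)$. The coefficients belong to $C^1[0,1]$ and vanish at~$0$. Integration by parts in~$\phi$ gives
\[
  w_j''+\frac{w_j'}{\varrho}-\frac{(j\alpha)^2}{\varrho^2}w_j=f_j,
  \qquad |f_j|\leq o(1)(\varrho+r)^{1/2},
\]
uniformly in~$j$. On $\varrho=1$ we have $w=\frac12\cos^2\phi-\frac14+o(1)=\frac14\cos\alpha\phi+o(1)$. Thus $w_1(1)=\frac14+o(1)$, and $w_j(1)=o(1)$ uniformly in $j\neq1$. We may assume that $|\alpha-2|\leq1/4$.

For $j=0$, two integrations give $w_0=o(1)\varrho^2$.

For $j\geq2$, the differential operator annihilates $\varrho^{j\alpha}$ and maps $\varrho^2$ to $4-(j\alpha)^2\leq-j^2$. The maximum principle gives $|w_j|\leq o(1)(\varrho^{j\alpha}+\varrho^2/j^2)$. Hence $\sum_{j\geq2}|w_j|=o(1)\varrho^2$ for $\varrho\leq1/2$.

For $j=1$, the equation reads $\big(\varrho^{2\alpha+1}(\varrho^{-\alpha}w_1)'\big)'=\varrho^{\alpha+1}f_1$, and the expression being differentiated vanishes at~$0$. For $\varrho\geq r/2$ we obtain
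\[
  |(\varrho^{-\alpha}w_1)'|\leq o(1)\varrho^{3/2-\alpha}\leq o(1)\varrho^{-3/4}.
\]
Integrating from~$1$, we get $w_1=(\frac14+o(1))\varrho^\alpha$ on $[r/2,1]$. Altogether,
\begin{equation}\label{wedge}
  v(x,0)-v(0)=\tfrac14\big(\varrho^2+\varrho^\alpha\cos\alpha\phi\big)+o(1)(r^2+r^\alpha)
  \qquad\text{for }r/2\leq\varrho\leq2r.
\end{equation}

\smallskip\noindent\emph{4. Rescaling.}
On the part of the wedge where $1/2\leq\varrho\leq2$ and $|z|\leq1$, put
\[
  \tilde v(X):=\frac{v(rX)-v(0)}{r^2+r^\alpha},
  \qquad \tilde g(X):=g(rX),
  \qquad t:=\frac{r^2}{r^2+r^\alpha}\in(0,1).
\]
By~\eqref{tang} and $\nabla_zv(X_*)=0$, we have $|\nabla_zv(rX)|=o(1)r$, so $\nabla_z\tilde v=o(1)$. Therefore~\eqref{wedge} gives
\begin{equation}\label{blow}
  \tilde v=\tfrac14\big(t\varrho^2+(1-t)\varrho^2\cos2\phi\big)+o(1)
  =\tfrac14\big(x_1^2+(2t-1)x_2^2\big)+o(1)
\end{equation}
uniformly. The function $\Delta_{\tilde g}\tilde v=t(1-\beta v(r\,\cdot))$ is bounded in~$C^1$, and the region stays away from the edge. By the Schauder estimate and interpolation, \eqref{blow} holds in~$C^2$ for $3/4\leq\varrho\leq5/4$, $|z|\leq1/2$.

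Let $\nu=(1,0,\dots,0)+o(1)$ be the inward Euclidean unit normal of the face $\{\phi=\theta\}$. Whatever the value of~$t$, the function $\tilde g^{ij}\nu_i\partial_j\tilde v$ equals $x_1/2+o(1)$ in~$C^1$. It vanishes at $X_*/r$, so this point is at a distance $o(1)$ from the face. The distance is positive, because $\phi<\theta$ at~$X_*$. The function also vanishes on the face, and it increases strictly along the segment in the direction~$\nu$ from the face to~$X_*/r$. This is a contradiction.
\end{proof}

%-----------------------------------------%
\section{Convergence of extremal points}\label{Sec.ext}
%-----------------------------------------%

\subsection{Proof of Theorem~\ref{Thm.main}(ii)}
Let $\psi$ correspond to~$u_n^\eps$, and write $s_m:=s_m^{(n)}$ and $\Theta:=\Theta_{k_n}$. If $(s/\eps,y)$ is a stationary point, then~\eqref{crit} and~\eqref{approx} give
\[
  |\sin\Theta(s)|\leq C\eps^2k_n\leq C\eps.
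\]
Since $k_n\geq c$, equation~\eqref{Pruefer} shows that $\dot\Theta\geq k_n/2$ wherever $|\sin\Theta|$ is below a fixed small constant. Hence $|s-s_m|\leq C\eps^2$ for some~$m$.

It remains to exclude stationary points with $0<\sigma\leq C\eps$; the other end is symmetric. Put $v:=(1-\psi/U(0))/\zeta^2$. It solves $\Delta_gv=1-\zeta^2v$ with the Neumann condition. For $\sigma_0=0$ we have $E=\zeta^2$, so Proposition~\ref{Prop.local} gives
\begin{equation}\label{vend}
  \Big\|v-\frac{1-\cos\zeta\sigma}{\zeta^2}\Big\|_{C^1(\overline Z_1)}\leq C\eps.
\end{equation}
In an edge chart of size~$r_0$, consider the function $r_0^{-2}v$, the metric $r_0^{-2}g$ and $\beta=r_0^2\zeta^2$. By~\eqref{chart} and~\eqref{vend}, they satisfy the hypotheses of Proposition~\ref{Prop.edge} once $C(r_0+\eps r_0^{-2})\leq\eta$. We first fix~$r_0$ and then take $\eps$ small. Then there is no stationary point with $\sigma>0$ in a fixed neighbourhood of the edge.

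At a fixed distance from the edge, the Schauder estimate and interpolation show that the difference in~\eqref{vend} tends to zero in~$C^2$ for $\sigma\leq1/2$, uniformly in~$\zeta$. The function $g^{0j}\partial_jv$ vanishes for $\sigma=0$, and its $\sigma$-derivative is $\cos\zeta\sigma+o(1)$. So it is positive for $0<\sigma\leq C\eps$. \qed

\subsection{Proof of Theorem~\ref{Thm.main}(iii)}
Every local extremum is a stationary point. Indeed, at an extremum on a face or an edge the tangential derivatives vanish, and the normal ones vanish by the Neumann condition and the continuity of the gradient.

We have $(-1)^mu_n^0(s_m)\geq c$ and $|\dot u_n^0|\leq Ck_n$. By~(i), both $(-1)^mu_n^0$ and $f:=(-1)^mu_n^\eps$ are positive on~$S_m^{(n)}$. Thus $-\Delta f>0$ near this set. After even reflection in the faces, $f$ becomes a weak supersolution of a uniformly elliptic equation in divergence form. By the strong maximum principle \cite[Thm.~8.19]{GT}, a local minimum would make~$f$ locally constant, which contradicts $\Delta f\neq0$. Together with~(ii), this proves the first claim.

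Now consider the closed part of the tube over the nodal interval of~$u_n^0$ containing~$s_m$. We have $f\geq c$ at $s=s_m$, while $f=\cO(\eps)$ at the zeros of~$u_n^0$. So the maximum of~$f$ over this part is a local maximum in~$\overline\Omega_\eps$. By~(ii) it lies in~$S_m^{(n)}$. \qed

\subsection{The transverse profile}
Let the tube be round. Then $\ell=1$, $a$ is constant, and
\begin{equation}\label{round}
  g=(1-2\eps\,\kappa\cdot y)\,\dd\sigma^2+|\dd y|^2+\cO(\eps^2),
  \qquad \partial_\sigma\rho=\cO(\eps^2).
\end{equation}
By the Gauss lemma, the normal derivative on the lateral boundary $|y|=1$ is $y\cdot\nabla_y$. Suppose that $d=2$ or that $\cA$ has constant curvature. Then the Jacobi field~$\partial_s$ stays proportional to the parallel transport of~$T$, and the fields $\partial_{\xi_i}$ stay orthogonal to it. In these two cases, therefore,
\begin{equation}\label{diag}
  g^{0j}=0\qquad(j\geq1).
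\end{equation}
The profile is the polynomial
\[
  \Lambda(s,y):=\frac{(\kappa(s)\cdot y)(|y|^2-3)}{d+1}.
\]
It satisfies $\Delta_y\Lambda=2\kappa\cdot y$ in~$B$ and $y\cdot\nabla_y\Lambda=0$ on~$\partial B$.

Fix $r_1\in(0,1]$ with $r_1\sqrt\mu\leq1$, and fix a constant~$C_2$. Call $\sigma_0$ \emph{admissible} if $|V(\sigma_0)|\leq C_2\eps\zeta$ and the interval $[\sigma_0-2r_1,\sigma_0+2r_1]$ contains no end of the tube, except possibly $\sigma_0$ itself. By~\eqref{ampl}, we then have $|U(\sigma_0)|\geq c$.

\begin{proposition}\label{Prop.profile}
Let $\sigma_0$ be admissible and put $\psi_1:=\psi_0(\sigma)\big(1+\eps\zeta^2\Lambda(\eps\sigma_0,y)\big)$. Then
\[
  \|\psi-\psi_1\|_{C^1(\overline Z_{r_1})}\leq C\eps^2\zeta^2.
\]
The same bound holds in $C^2(\overline Z_{r_1})$ if $\sigma_0$ is not an end, or if~\eqref{diag} holds.
\end{proposition}

\begin{proof}
Here $E\leq C\zeta^2$. By~\eqref{E} and~\eqref{system},
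\[
  \|\chi\,\zeta V\|\leq C\zeta^2,\qquad
  \|\chi(U'-\zeta V)\|\leq C\eps^2\zeta^2,\qquad
  \zeta V'=-\zeta^2U+\cO(\eps^2\zeta^2).
\]
Let $w$ be transverse and $\varphi:=\chi^2w$. Write $\simeq$ for equality up to $\cO(\eps^2\zeta^2\|w\|_\chi)$. We use \eqref{F}, \eqref{split} and~\eqref{round}, and integrate by parts in~$\sigma$. No boundary terms appear, because $V$ vanishes at the ends. This gives
\[
  q(W,\varphi)\simeq-2\eps\int_Z\zeta V\,(\kappa\cdot y)\,\partial_\sigma\varphi
  \simeq-2\eps\zeta^2\int_ZU\,(\kappa\cdot y)\,\varphi.
\]
Put $W_1:=\eps\zeta^2U\big(\Lambda-A^{-1}\int_B\rho\Lambda\,\dd y\big)$, which is transverse. The subtracted mean is $\cO(\eps)$, since $\Lambda$ is odd in~$y$. Hence
\[
  q(W_1,\varphi)\simeq\eps\zeta^2\int_Z\big(\zeta V\Lambda\,\partial_\sigma\varphi-\zeta^2U\Lambda\varphi+U\,\nabla_y\Lambda\cdot\nabla_y\varphi\big)
  \simeq-2\eps\zeta^2\int_ZU\,(\kappa\cdot y)\,\varphi.
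\]
In the last step the first two terms cancel, up to the allowed error, after integration by parts in~$\sigma$; the third is integrated by parts in~$y$. Taking $w=W-W_1$ in Lemma~\ref{Lem.coer}, we get $\|W-W_1\|_\chi\leq C\eps^2\zeta^2$. The right-hand sides of~\eqref{DD} now reduce to $e_1$ and $\zeta e_2$, so $U-\psi_0=\cO(\eps^2\zeta^2)$ in $W^{1,2}(Z_2)$. Consequently $R:=\psi-\psi_1$ is $\cO(\eps^2\zeta^2)$ in $W^{1,2}(Z_2)$.

Write $\kappa_*:=\kappa(\eps\sigma_0)$. On~$Z_2$ we have
\[
  \Delta_g=(1+2\eps\,\kappa_*\cdot y)\,\partial_\sigma^2+\Delta_y-\eps\,\kappa_*\cdot\nabla_y+\cO(\eps^2),
\]
where the remainder contains only derivatives of the first and second order. All derivatives of~$\psi_1$ of positive order are $\cO(\zeta^2)$ there. Since $\psi_0''=-\zeta^2\psi_0$,
\[
  (\Delta_g+\zeta^2)\psi_1=\eps\zeta^2\psi_0\,(\Delta_y\Lambda-2\kappa_*\cdot y)+\cO(\eps^2\zeta^2)=\cO(\eps^2\zeta^2)
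  \qquad\text{in }C^1(\overline Z_2).
\]
The function $\psi_1$ satisfies the Neumann condition on $|y|=1$. If $\sigma_0$ is not an end, Corollary~\ref{Cor.reg} and the Schauder estimate give the $C^2$ bound for~$R$.

If $\sigma_0$ is an end, then $\partial_\sigma\psi_1=0$ on it, so the normal derivative of~$\psi_1$ there is $\cO(\eps^3\zeta^2)$ in $C^1(\overline B)$. The corresponding boundary term can be written as $\int_ZG_0(y)\,\partial_\sigma\varphi$ with $G_0$ of the same size. Corollary~\ref{Cor.reg} then gives $R=\cO(\eps^2\zeta^2)$ in~$C^{1,\gamma}$.

Finally assume~\eqref{diag}, so that $\partial_\sigma R=0$ on the end. Extend $R$ and~$g$ evenly across it. The extended metric is Lipschitz, so $R$ is locally a $W^{2,2}$ solution of a Neumann problem in a smooth cylinder. By the equation, $g^{ij}\partial_i\partial_jR$ is the even extension of a function which is $\cO(\eps^2\zeta^2)$ in~$C^{0,\gamma}$. Schauder theory gives the $C^2$ bound.
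\end{proof}

\begin{lemma}\label{Lem.two}
Let $\sigma_0$ be admissible and suppose that the $C^2$ bound of Proposition~\ref{Prop.profile} holds. Put $\kappa_*:=\kappa(\eps\sigma_0)$, assume that $|\kappa_*|\geq C_0\eps$ with $C_0$ large enough, and let $e:=\kappa_*/|\kappa_*|$. Then $\psi$ has exactly two stationary points $(\sigma^\pm,y^\pm)$ in~$\overline Z_{r_1}$, and
\[
  \sigma^\pm=\sigma_0+\cO(\eps),\qquad |y^\pm|=1,\qquad |y^\pm\mp e|\leq C\eps/|\kappa_*|.
\]
The point $(\sigma^-,y^-)$ is a strict local maximum of $\psi/U(\sigma_0)$, and $(\sigma^+,y^+)$ is not a local extremum.
\end{lemma}

\begin{proof}
Put $f:=\psi/U(\sigma_0)$. By Proposition~\ref{Prop.profile}, on~$\overline Z_{r_1}$ we have
\[
  \partial_\sigma^2f\leq-c\zeta^2,\qquad
  \nabla_y\partial_\sigma f=\cO(\eps\zeta^2),\qquad
  \partial_\sigma f(\sigma_0,\cdot)=\cO(\eps\zeta^2).
\]
So for each $y\in\overline B$ the function $\partial_\sigma f(\cdot,y)$ has a unique zero $\Sigma(y)=\sigma_0+\cO(\eps)$. If $\sigma_0$ is an end, then $\Sigma\equiv\sigma_0$. The stationary points of~$f$ correspond to the zeros in~$\overline B$ of the gradient of
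\[
  \Psi(y):=\frac{d+1}{\eps\zeta^2|\kappa_*|}\,f(\Sigma(y),y).
\]
The gradient of $f(\Sigma(y),y)$ is $\nabla_yf$. Its Hessian is $D_y^2f-(\nabla_y\partial_\sigma f)^{\otimes2}/\partial_\sigma^2f=D_y^2f+\cO(\eps^2\zeta^2)$. Therefore
\begin{equation}\label{Psi}
  \|\nabla\Psi-\nabla\Psi_e\|_{C^1(\overline B)}\leq\frac{C\eps}{|\kappa_*|}\leq\frac{C}{C_0},
  \qquad \Psi_e(y):=(e\cdot y)(|y|^2-3).
\end{equation}
The function $e\cdot\nabla\Psi_e=|y|^2+2(e\cdot y)^2-3$ is negative on $\overline B\setminus\{\pm e\}$. At $\pm e$ the gradient of~$\Psi_e$ vanishes, and its Hessian is the definite matrix $\pm(2I+4e\otimes e)$. Hence
\begin{equation}\label{nondeg}
  |\nabla\Psi_e(y)|\geq c\min_\pm|y\mp e|\qquad\text{on }\overline B.
\end{equation}
So all zeros of $\nabla\Psi$ are within $C\eps/|\kappa_*|$ of~$\pm e$. For large~$C_0$, the function~$\Psi$ is strictly convex in a fixed convex neighbourhood of~$e$ in~$\overline B$, and strictly concave in one of~$-e$. Thus $\nabla\Psi$ has at most one zero near each of the two points.

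The Neumann condition gives $y\cdot\nabla\Psi=0$ on~$\partial B$. Hence every point of maximum or minimum of $\Psi|_{\partial B}$ is a zero of~$\nabla\Psi$, and there are at least two such points. So there are exactly two zeros~$y^\pm$, and both lie on~$\partial B$. By concavity and convexity, $y^-$ is a strict local maximum of~$\Psi$ and $y^+$ is a strict local minimum. Since $f$ is strictly concave in~$\sigma$, the last claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm.round}}
By~\eqref{Pruefer}, consecutive points~$s_m$ are at least $c\eps$ apart. By~\eqref{approx}, $|V(s_m/\eps)|\leq C\eps\zeta$. Thus $\sigma_0:=s_m/\eps$ is admissible for suitable fixed $r_1$ and~$C_2$. We may assume that $\overline Z_{r_1}$ contains~$S_m^{(n)}$ and meets no other set~$S_{m'}^{(n)}$. Claim~(i) now follows from Lemma~\ref{Lem.two} and Theorem~\ref{Thm.main}(ii).

In case~(ii), define~$\Psi$ as above with $\Sigma\equiv\sigma_0$. The $C^1$ bound of Proposition~\ref{Prop.profile} gives~\eqref{Psi} in the supremum norm, and~\eqref{nondeg} locates the stationary points. A point maximising $|u_n^\eps|$ over~$S_m^{(n)}$ is a local extremum, by the proof of Theorem~\ref{Thm.main}(iii), and so it is stationary. It maximises~$\Psi$, and $\Psi_e(-e)-\Psi_e(e)=4$. Hence it lies near~$-e$. \qed

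\subsection{Proof of Theorem~\ref{Thm.closed}}
Let $L$ be the length of~$\Gamma$. Parametrise~$\Gamma$ periodically by $s\in\R$, and lift an eigenfunction to $Z=\R\times B$ by means of a parallel normal frame. After one period the frame changes by a constant orthogonal matrix. Hence~\eqref{round} holds uniformly on~$Z$, the functions $\psi$ and $|\nabla\psi|$ are bounded, and $Y$ has period~$L/\eps$. Equation~\eqref{weak} holds for the exponentially decaying test functions used above.

The arguments of Section~\ref{Sec.red}, Proposition~\ref{Prop.profile} and Lemma~\ref{Lem.two} therefore apply as they stand, with no ends to consider. None of them uses the index or the simplicity of the eigenvalue. If $(\sigma_0,y)$ is a stationary point, then $\sigma_0$ is admissible by~\eqref{crit}. For small~$\eps$ we have $\min|\kappa|\geq C_0\eps$, and Lemma~\ref{Lem.two} gives $|y|=1$. \qed

\subsection{Optimality}

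\begin{remark}\label{Rem.range}
The straight cylinder $(0,L)\times\eps\omega\subset\R^d$ has an eigenfunction independent of~$s$ with eigenvalue $\mu\eps^{-2}$. It attains its maximum along a segment joining the two ends. So Theorem~\ref{Thm.main} fails for $\vartheta=1$.
\end{remark}

\begin{remark}\label{Rem.rate}
Consider a strip about a geodesic on a surface, and let $K(s)$ be the Gauss curvature at~$\Gamma(s)$. Then $g=\rho^2\dd\sigma^2+\dd y^2$ with $\rho=1-\frac12\eps^2Ky^2+\cO(\eps^3)$. So~\eqref{AA} holds with errors $\cO(\eps^3)$ if $\ell$ is replaced by $\tilde\ell:=1-\eps^2K/6$, and~\eqref{Fbound} holds with $\eps^2$ in place of~$\eps$. Hence, with this replacement, the errors in~\eqref{system} and in the first formula of~\eqref{approx} gain a factor~$\eps$.

Take $n=3$ and a stationary point in~$S_1^{(3)}$; one exists by Theorem~\ref{Thm.main}(iii). Proposition~\ref{Prop.profile}, in which now $\Lambda=0$, shows that $V=\cO(\eps^2\zeta)=\cO(\eps^3)$ there. Its coordinate~$s$ thus satisfies $\int_0^s\tilde\ell=\frac12\int_0^L\tilde\ell+\cO(\eps^3)$, that is,
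\[
  s=\frac L2+\frac{\eps^2}{12}\Big(\int_0^{L/2}K-\int_{L/2}^LK\Big)+\cO(\eps^3).
\]
The bracket need not vanish, so the precision~$\eps^2$ in Theorem~\ref{Thm.main} is optimal.
\end{remark}

\begin{remark}\label{Rem.sphere}
Let $\Gamma$ be an arc of the equator of the unit two-sphere, and let $t$ be the latitude. In the range~\eqref{range}, separation of variables gives $u_n^\eps=\cos(k_ns)f(t)$, where $f$ is even and positive and
\[
  (f'\cos t)'=\Big(\frac{k_n^2}{\cos^2t}-\lambda_n^\eps\Big)f\cos t,
  \qquad f'(0)=f'(\eps)=0.
\]
The bracket increases on $(0,\eps)$, so $f'<0$ there. For $n\geq3$, the eigenfunction therefore attains a global extremum at an interior point of the strip. The same computation for the whole equator gives interior hot spots of~$u_2$ (compare~\cite{Fre}). Thus the conclusions of Theorems~\ref{Thm.round} and~\ref{Thm.closed} can fail when $\kappa=0$.
\end{remark}

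\end{document}
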